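\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RG}{\mathcal G(n,r)}
\newcommand{\dist}{\operatorname{dist}}
\newenvironment{Proof}{\noindent{\bf Proof}\hspace{0.4cm}}{\par\hfill$\Box$\par}

\title{Sharp Thresholds for Spanning Lattices and Other\\ Spanning Subgraphs of Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We locate the threshold for the random geometric graph $\RG$ on the unit square, with any $\ell_p$ norm, to contain an arbitrary $n$-vertex graph $H$ without isolated vertices. It has order $(\beta(H)+\sqrt{\log n})/\sqrt n$, where $\beta(H)$ is the two-dimensional bandwidth. We then find the sharp thresholds for the two-dimensional counterparts of a Hamiltonian cycle: the spanning triangular, square and hexagonal lattices. They lie strictly above the connectivity threshold, and the obstruction is topological. In the $\ell_\infty$ norm they occur at $nr^2/\log n=1$, $1/2$ and $1/3$, against $1/4$ for Hamiltonicity. We also obtain the sharp threshold for lattice strips of every width, and show that the threshold of the triangular lattice is the sharp threshold for containing all graphs of two-dimensional bandwidth $o(\sqrt{\log n})$.
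\end{abstract}

\section{Introduction}

A subgraph of a graph $G$ is \emph{spanning} if it uses all the vertices of $G$. In the binomial random graph, the threshold for containing a prescribed spanning subgraph is always within a logarithmic factor of the expectation threshold~\cite{PP}. It is known more precisely for many particular graphs, among them the square grid~\cite{Riordan}. We study the same question for random geometric graphs. An event holds \emph{a.a.s.} if its probability tends to $1$ as $n\to\infty$.

The vertices of the \emph{random geometric graph} $\mathcal G=\RG$ are $n$ independent uniform points of $[0,1]^2$, and two of them are adjacent when their $\ell_p$ distance is at most $r$. We fix $p\in[1,\infty]$, write $\|\cdot\|$ for the norm, and let $\alpha$ be the area of its unit ball. A property has a \emph{sharp threshold} at $r^*$ if, for every $\epsilon>0$, it a.a.s.\ fails at $(1-\epsilon)r^*$ and a.a.s.\ holds at $(1+\epsilon)r^*$. Connectivity and the absence of isolated vertices both have a sharp threshold at $r_c=\sqrt{\log n/(\alpha n)}$, see~\cite{Penrose}.

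D\'iaz, Mitsche and P\'erez~\cite{DMP} proved that $r_c$ is also the sharp threshold for Hamiltonicity, and hitting time versions followed in~\cite{BBKMW,MPW}. Sharp thresholds are also known for balanced spanning trees~\cite{ELMW} and for containing all spanning trees of bounded degree~\cite{ADILS}. The general theorems bound the width of a threshold~\cite{GRK} or prove that it exists~\cite{Narayanan}, but they do not say where it is.

Since $\RG$ lives in the plane, one would like to know when it contains a two-dimensional spanning structure, such as the square grid. A discrete version of this question goes back to wafer-scale integration, where the working cells of a randomly faulty wafer must be wired into a square array. Wires of length $\Omega(\sqrt{\log n})$ are necessary~\cite{GE,LL}, and length $O(\log^{3/4}n)$ is enough. The upper bound comes from the theorem of Leighton and Shor~\cite{LS} that random points can be matched to a grid with displacements of $O(\log^{3/4}n)$ grid spacings. That order is optimal, so this matching cannot reach the scale of $r_c$. Recently Espuny D\'iaz~\cite{Espuny} pointed out the lack of general results locating thresholds in $\RG$, and used high powers of grids to treat wide spanning structures.

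For an integer $1\le w\le\sqrt n$, let $S_w$ consist of the first $n$ points of $\{0,1,2,\dots\}\times\{0,\dots,w-1\}$, taken column by column. For a graph $H$ on $n$ vertices, let $\beta_w(H)$ be the least possible length of the longest edge when $V(H)$ is mapped bijectively to $S_w$. The \emph{two-dimensional bandwidth} is $\beta(H)=\beta_{\lfloor\sqrt n\rfloor}(H)$. Let $r_H$ be the least radius at which $\mathcal G$ contains a copy of $H$. The Leighton--Shor theorem gives the following statement with $\log^{3/4}n$ in place of the error term $\sqrt{\log n}$. With the smaller error term, it determines the order of the threshold for every graph without isolated vertices.

\begin{theorem}\label{thm:all}
For every $\epsilon>0$ there is an $M$ such that a.a.s.\ every graph $H$ on $n$ vertices satisfies
\[
\bigl|\sqrt n\,r_H-\beta(H)\bigr|\le\epsilon\beta(H)+M\sqrt{\log n}.
\]
In particular, a.a.s.\ $r_H=\Theta\bigl((\beta(H)+\sqrt{\log n})/\sqrt n\bigr)$ for all $H$ without isolated vertices. If $\beta(H)/\sqrt{\log n}\to\infty$, then containing $H$ has a sharp threshold at $\beta(H)/\sqrt n$.
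\end{theorem}

Our main results give sharp thresholds in the opposite regime, which includes the Hamiltonian cycle and the grid. Let $\Lambda_4(w,n)$ be the square grid on $S_w$. The triangular lattice $\Lambda_3(w,n)$ is obtained by adding the edges from $(x,y)$ to $(x+1,y+1)$. The hexagonal lattice $\Lambda_6(w,n)$ is obtained from the square grid by deleting the edges from $(x,y)$ to $(x,y+1)$ with $x+y$ even. Thus the faces of $\Lambda_g$ have length $g$.

A closed walk in a graph is \emph{$g$-contractible} if it becomes null-homotopic when a disc is attached to every cycle of length at most $g$. For $A\subseteq\R^2$, let $G_r(A)$ be the graph on all the points of $A$ in which points at distance at most $r$ are adjacent. A bounded measurable set $U$ is a \emph{$g$-obstacle} if a walk in small steps once round a large square enclosing $U$ is not $g$-contractible in $G_1(\R^2\setminus U)$. Informally, a lattice with faces of length $g$ cannot be stretched across $U$. Let $\tau_g$ be the infimum of the areas of the $g$-obstacles.

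\begin{theorem}\label{thm:lattice}
Let $g\in\{3,4,6\}$, and let $1\le w\le\sqrt n$ with $w=n^{\omega+o(1)}$. Containing $\Lambda_g(w,n)$ has a sharp threshold at
\[
r=\sqrt{\frac{c_g(\omega)\log n}{n}},\qquad\text{where}\quad c_g(\omega)=\max\Bigl\{\frac1\alpha,\frac{2\omega}{\tau_g}\Bigr\}.
\]
That is, for $r=\sqrt{c\log n/n}$ with $c$ constant,
\begin{itemize}
\item if $c<c_g(\omega)$, then a.a.s.\ $\mathcal G$ has no copy of $\Lambda_g(w,n)$;
\item if $c>c_g(\omega)$, then a.a.s.\ $\mathcal G$ has a copy of $\Lambda_g(w,n)$.
\end{itemize}
For every $p$ we have $0<\tau_g<\alpha$. For $p\in\{1,\infty\}$ we have $\tau_3=\alpha/4$, $\tau_4=\alpha/2$ and $\tau_6=3\alpha/4$.
\end{theorem}

So in every $\ell_p$ norm the $\sqrt n\times\sqrt n$ lattices appear strictly later than a Hamiltonian cycle, while thin strips appear at $r_c$. In the $\ell_\infty$ norm, a spanning square grid of width $w$ appears at $r_c$ exactly when $w\le n^{1/4+o(1)}$. The triangular lattice turns out to be the hardest graph of small bandwidth.

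\begin{theorem}\label{thm:universal}
Let $w$ and $r$ be as in Theorem~\ref{thm:lattice}, and let $2\le b=o(\sqrt{\log n})$.
\begin{itemize}
\item If $c>c_3(\omega)$, then a.a.s.\ $\mathcal G$ contains every $n$-vertex graph $H$ with $\beta_w(H)\le b$.
\item If $c>1/\alpha$, then a.a.s.\ $\mathcal G$ contains every $n$-vertex forest $H$ with $\beta_w(H)\le b$.
\end{itemize}
\end{theorem}

Both constants are optimal, the first by Theorem~\ref{thm:lattice} and the second because of isolated vertices. A graph of ordinary bandwidth $k$ has $\beta_w=O(\sqrt k)$ for $w=\lceil\sqrt k\rceil$. Hence the case $\omega=0$ extends the theorem of~\cite{DMP} from the cycle to all graphs of bandwidth $o(\log n)$. We shall also see that $\tau_3\ge\alpha/4$. Thus every $H$ without isolated vertices and with $\beta(H)=o(\sqrt{\log n})$ appears between $(1-o(1))r_c$ and $(2+o(1))r_c$, and for $p=\infty$ both ends are attained.

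Several ingredients of the proofs have earlier sources. The tessellation into dense and sparse cells, and the detours that collect the sparse cells, come from~\cite{DMP}. The flow in Lemma~\ref{lem:flow} follows Moser's method~\cite{Moser}; smoothing and flows were applied to random matching in~\cite{AST}. The principle that summable discrepancies give a bi-Lipschitz map is due to Burago and Kleiner~\cite{BK}. Dymond~\cite{Dymond} combined a density-correcting map with Hall's theorem to send random sets onto a grid with a polylogarithmic Lipschitz constant; see~\cite{BBTZ} for the related problem of matching random sets with small distortion. The idea that empty regions obstruct arrays is in~\cite{GE,LL}, and homotopy with short cycles filled in is studied in~\cite{BKLW}.

\section{Proof of Theorem~\ref{thm:all}}

In all the proofs we multiply lengths by $\sqrt n$, so the vertex set $X$ of $\mathcal G$ consists of $n$ uniform points of $Q=[0,\sqrt n]^2$. We write $|A|$ for the area of a region $A$. Squares and rectangles are axis-parallel, and $n$ is large.

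A family $(P_v)$ of $n$ compact subsets of $Q$ is a \emph{fair cover} if, for every $j$, any $j$ of its members cover an area of at least $j$. Then at most $|A|$ members are contained in a measurable set $A$. Applying this to $Q\setminus A$, we see that at least $|A|$ members meet a measurable set $A\subseteq Q$.

\begin{lemma}\label{lem:flow}
For every $\epsilon\in(0,1)$ there is an $M$ such that a.a.s.\ some homeomorphism $\Phi$ of $Q$ has the following properties.
\begin{enumerate}
\item[i.] $(1-\epsilon)\|x-y\|\le\|\Phi(x)-\Phi(y)\|\le(1+\epsilon)\|x-y\|$ for all $x,y\in Q$.
\item[ii.] For every fair cover $(P_v)_{v\in V}$ there is a bijection $\pi:V\to X$ such that $\dist(\pi(v),\Phi(P_v))\le M\sqrt{\log n}$ for all $v$.
\end{enumerate}
\end{lemma}
\begin{Proof}
Reflect $X$ repeatedly in the sides of $Q$, obtaining a set $\tilde X\subset\R^2$ of period $2\sqrt n$ in both coordinates. A.a.s., for all $s\in[\sqrt{\log n},2\sqrt n]$ and all rectangles $A$ with sides at most $2s$,
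\begin{equation}\label{eq:disc}
\#(\tilde X\cap A)=|A|+O(s\sqrt{\log n}).
\end{equation}
Indeed, Bernstein's inequality and a union bound give this for the $O(n^2)$ rectangles with corners in a grid that divides $Q$ into $\lceil\sqrt n\rceil^2$ squares. Any other rectangle in $Q$ lies between two of these (the smaller possibly empty) whose areas differ by $O(s)$. A general $A$ splits into $O(1)$ mirror images of rectangles in $Q$.

A smooth function $\phi$ supported in $[-1,1]^2$ is the integral of the indicators of the rectangles $[z_1,1]\times[z_2,1]$ against $\partial_1\partial_2\phi(z)\,dz$. So for each fixed $\phi$, (\ref{eq:disc}) gives, uniformly in $x$ and $s$,
\begin{equation}\label{eq:smooth}
\frac1{s^2}\sum_{y\in\tilde X}\phi\Bigl(\frac{x-y}s\Bigr)=\int\phi+O\Bigl(\frac{\sqrt{\log n}}s\Bigr).
\end{equation}

Let $\kappa_1$ be the convolution of the indicator of $[-\frac12,\frac12]$ with a smooth even probability density supported in that interval. Put $\kappa(u)=\kappa_1(u_1)\kappa_1(u_2)$, and define
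\[
\rho_s(x)=\frac1{s^2}\sum_{y\in\tilde X}\kappa\Bigl(\frac{x-y}s\Bigr),\qquad
J_s(x)=\frac1{s^2}\sum_{y\in\tilde X}\frac{x-y}s\,\kappa\Bigl(\frac{x-y}s\Bigr).
\]
Differentiating term by term gives $\partial_s\rho_s+\operatorname{div}J_s=0$. The integer translates of $\kappa$ sum to $1$, and $\tilde X$ has $4n$ points per period, so $\rho_{2\sqrt n}\equiv1$. The functions $u_i\kappa$ have integral zero, as do the first derivatives of $\kappa$ and of $u_i\kappa$. Hence (\ref{eq:smooth}) shows that $\rho_s-1$ and $J_s$ are $O(\sqrt{\log n}/s)$, and that their derivatives in $x$ are $O(\sqrt{\log n}/s^2)$.

Let $s_0=\frac12M\sqrt{\log n}$ with $M$ large. For $s_0\le s\le2\sqrt n$, the vector field $J_s/\rho_s$ has Lipschitz constant $O(\sqrt{\log n}/s^2)$. Let $\Phi$ be its flow from time $2\sqrt n$ down to time $s_0$. By symmetry the field is tangent to the lines of reflection, so $\Phi(Q)=Q$. The Lipschitz constants have integral $O(1/M)$, and Gr\"onwall's inequality gives (i).

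By the continuity equation, $|A|=\int_{\Phi(A)}\rho_{s_0}$ for every compact $A\subseteq Q$. A point of $X$ and its mirror images together contribute mass exactly $1$ to $\rho_{s_0}$ on $Q$, and all this mass lies within distance $2s_0$ of that point. Therefore at least $|A|$ points of $X$ lie within distance $2s_0$ of $\Phi(A)$. Taking for $A$ the unions of members of a fair cover, we obtain (ii) from Hall's theorem.
\end{Proof}

The set $S_w$ lies in the rectangle $R_w=[0,n/w]\times[0,w]$. Its $i$-th row has $m_i$ points, where $|m_i-n/w|<1$. Cut $R_w$ into horizontal bands of heights $m_iw/n$, and cut the $i$-th band by vertical lines into $m_i$ equal rectangles. This gives a closed rectangle $I_v$ of area $1$ for each $v\in S_w$. As $w^2\le n$, each side of $I_v$ lies on a line within distance $1$ of the corresponding side of $v+[0,1]^2$. So all of $I_v$ is within distance $4$ of $v$.

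\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:all}.\hspace{0.4cm}}
Take $w=\lfloor\sqrt n\rfloor$ and let $\psi:R_w\to Q$ rescale the two coordinates. It preserves area and changes distances by a factor $1+o(1)$. Apply Lemma~\ref{lem:flow}, with $\epsilon/2$, to the fair cover $(\psi(I_v))$. After increasing $M$, the resulting bijection $\pi:S_w\to X$ satisfies
\[
\bigl|\,\|\pi(u)-\pi(v)\|-\|u-v\|\,\bigr|\le\epsilon\|u-v\|+M\sqrt{\log n}\qquad(u,v\in S_w).
\]
Composing an optimal bijection $V(H)\to S_w$ with $\pi$ gives the upper bound on $r_H$. Composing an optimal bijection $V(H)\to X$ with $\pi^{-1}$ gives the lower bound. Finally, if $H$ has no isolated vertex, then $r_H$ is at least the radius at which $\mathcal G$ loses its last isolated vertex.
\par\hfill$\Box$\par

\section{Proof of Theorems~\ref{thm:lattice} and~\ref{thm:universal}}

In the new units $r=\sqrt{c\log n}$. We allow walks to pause at a vertex, and a \emph{homomorphism} sends adjacent vertices to equal or adjacent vertices. Every closed walk of length at most $g$ is $g$-contractible, so homomorphisms preserve $g$-contractibility.

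A closed curve in a set $A$ gives a closed walk in $G_r(A)$: cut it into arcs of diameter at most $r$ and list their endpoints. Refining the arcs changes the walk only by triangles. So does a homotopy of the curve within $A$, as one sees by triangulating the homotopy finely. We may therefore speak of $g$-contractible curves. In particular, the definition of an obstacle does not depend on the square, as long as its interior contains $U$. We begin with the constants.

\begin{lemma}\label{lem:tau}
Let $j=\lfloor g/2\rfloor$. Then $\tau_g=j$ for $p=\infty$, and $\tau_g=j/2$ for $p=1$. For every $p$ we have $j/2\le\tau_g\le j\alpha/\pi$ and $\tau_3\ge\alpha/4$.
\end{lemma}
\begin{Proof}
Let $p=\infty$ and $U=[0,1]\times[0,j]$. Divide the complement of $U$ into $2j+2$ parts: the points with $y<0$, those with $y\ge j$, and, for $1\le i\le j$, those with $i-1\le y<i$ on each side of $U$. In the cyclic order round $U$, points of non-consecutive parts are more than $1$ apart. This defines a homomorphism from $G_1(\R^2\setminus U)$ to a cycle of length $2j+2>g$, which takes the boundary of a large square once round the cycle. Hence $\tau_g\le j$.

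Now suppose that $|U|<j$. By averaging, some translate of $\Z^2$ has at most $j-1\le2$ points in $U$. Delete these points from the square grid on that translate. In each unit square that has lost exactly one corner, or two opposite corners, draw the surviving diagonal. We obtain a plane subgraph of $G_1(\R^2\setminus U)$. Its faces are unit squares (which are cliques of the latter graph), triangles, quadrilaterals round single deleted points, and a hexagon if two adjacent points were deleted. The quadrilaterals need $j\ge2$ and the hexagon needs $j=3$. So all faces are $g$-contractible, and $U$ is not an obstacle. Thus $\tau_g=j$.

The map $(x,y)\mapsto(x+y,x-y)$ turns $\ell_1$ into $\ell_\infty$ and doubles areas, which settles $p=1$. An obstacle remains one when edges are removed. So the inequalities $\|x\|_\infty\le\|x\|\le\|x\|_1\le2^{1-1/p}\|x\|$ give $j/2\le\tau_g\le j\min\{1,2^{1-2/p}\}$. The unit ball contains a Euclidean disc of area $\pi\min\{1,2^{1-2/p}\}$, and so $\tau_g\le j\alpha/\pi$.

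Finally, let $|U|<\alpha(\frac12-\delta)^2$ with $0<\delta<\frac12$. Move each point of $U$ by at most $\frac12-\delta$ to a point outside $U$, and fix all other points. This maps a triangulation of mesh $2\delta$ of a large square homomorphically into $G_1(\R^2\setminus U)$. Hence $U$ is not a $3$-obstacle.
\end{Proof}

\noindent\textbf{Proof of the lower bound of Theorem~\ref{thm:lattice}.\hspace{0.4cm}}
If $c<1/\alpha$, then a.a.s.\ $\mathcal G$ has an isolated vertex, whereas $\Lambda_g(w,n)$ has none. So let $c<2\omega/\tau_g$. We show that a.a.s.\ $\mathcal G$ does not even contain the subgraph $H$ of $\Lambda_g(w,n)$ induced on the square $A=[0,w-1]^2$.

Fix a $g$-obstacle $U$ and a number $\nu$ with $c|U|<2\nu<2\omega$. Tessellate $Q$ by squares of side $s=\Theta(n^\nu)$, called \emph{fields}. The \emph{core} of a field is the concentric square of side $s/2$. The left and right thirds of a core each contain $n^{2\nu+o(1)}$ disjoint translates of $rU$, and each translate misses $X$ with probability $n^{-c|U|+o(1)}$. By negative association of multinomial counts~\cite{JP}, the probability that several disjoint sets all meet $X$ is at most the product of the individual probabilities. Here this product is $\exp(-n^{\Omega(1)})$. So a.a.s.\ every core has an empty translate $U_1$ in its left third and an empty translate $U_2$ in its right third. Also, a.a.s.\ every field contains at most $2s^2$ vertices.

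Consider a field $D$, and let $Y$ be $G_r(\R^2\setminus(U_1\cup U_2))$ with its cycles of length at most $g$ filled in. Note that $\mathcal G\subseteq Y$. We claim that the loop $\partial D$ has infinite order in the fundamental group of $Y$. Take a vertical strip of width $2gr$ between $U_1$ and $U_2$. Let $Y_1$ be the subcomplex on the points in or to the left of the strip, and $Y_2$ the one on the points in or to the right of it. Then $Y=Y_1\cup Y_2$, and $Y_1\cap Y_2$ is simply connected because the strip is convex. With a base point in the strip, van Kampen's theorem gives $\pi_1(Y)=\pi_1(Y_1)*\pi_1(Y_2)$. The loop $\partial D$ is the product of a loop in $Y_1$ round $U_1$ and a loop in $Y_2$ round $U_2$. Both are non-trivial, since $U$ is an obstacle. Such a product has infinite order in a free product, which proves the claim.

Suppose now that $H$ embeds in $\mathcal G$. Extend the embedding affinely over the triangles of $\Lambda_3$ to a map $f:A\to Q$. The corners of each triangle are at bounded distance in $H$, so $f$ is $O(r)$-Lipschitz. Let $\sigma$ be a closed curve in $f^{-1}(\partial D)$. It stays within distance $O(1)$ of a suitably parametrised closed walk $\sigma'$ of $H$. Thus $f\circ\sigma$ and $f\circ\sigma'$ stay within distance $O(r)=o(s)$ of each other, and they are homotopic outside the core of $D$. All bounded faces of $H$ have length $g$, so $\sigma'$ is $g$-contractible in $H$, and its image is trivial in $Y$. By the claim, $f\circ\sigma$ has winding number zero on $\partial D$.

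The set $f^{-1}(\partial D)$ is a compact polyhedron, so the restriction of $f$ to it lifts to the universal cover $\R$ of $\partial D$. Extend the lift to $f^{-1}(D)$ by Tietze's theorem, and project back to $\partial D$. The maps obtained for different fields agree on overlaps, where they equal $f$. Together they form a continuous map $\bar f$ from $A$ to the union $\Sigma$ of the boundaries of the fields, with $\|\bar f-f\|=O(s)$.

Colour a point of $\Sigma$ red if it is within $s/4$ of a corner of a field, and blue otherwise. The components of each colour have diameter at most $s$ and are at least $s/4$ apart. Take a triangulated square grid on $A$, of mesh at most $1$, so fine that $\bar f$ changes by less than $s/4$ along each edge. Colour its vertices through $\bar f$. The Hex lemma~\cite{Gale} says that every such two-colouring has a monochromatic path between two opposite sides, say the top and the bottom. On this path $\bar f$ stays in one component, so $f$ stays within $O(s)$ of one point $z$.

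Each of the $w$ rows of $H$ has a vertex within distance $O(1)$ of the path. The $\lfloor s/r\rfloor\le w$ vertices of the row nearest to it are all mapped within $O(s)$ of $z$. The embedding is injective, so $w\lfloor s/r\rfloor=O(s^2)$. This gives $w\le n^{\nu+o(1)}$, a contradiction.
\par\hfill$\Box$\par

\medskip
For the upper bounds we shall find a homomorphism from the target graph to a graph of well-populated cells, and then turn it into a bijective embedding. From here on $c>1/\alpha$ and, except when we embed forests, $c>2\omega/\tau_g$. Fix a small $\eta>0$ such that
\[
(1-\eta)^3c\alpha>1\qquad\text{and}\qquad\theta:=(1-\eta)^3c\tau_g>2\omega,
\]
omitting the second condition for forests. Put $r'=(1-\eta)r$. Implicit constants may depend on $p,g,c,\omega$ and $\eta$.

Tessellate $Q$ by closed square \emph{cells} of side between $\eta r/10$ and $\eta r/5$. Almost surely no vertex lies on the boundary of a cell. Two cells are \emph{close} if every point of one is within distance $r$ of every point of the other. A cell is \emph{dense} if it contains at least $\gamma\log n$ vertices, and \emph{sparse} otherwise. By Chernoff's bound we can choose the constant $\gamma>0$ so that, for every union $A$ of cells,
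\begin{equation}\label{eq:sparse}
\Pr(\text{all cells of $A$ are sparse})\le e^{-(1-\eta)|A|}.
\end{equation}
Let $\Gamma$ be the graph on the dense cells in which close cells are adjacent. It has bounded degree. Let $U$ now denote the union of the sparse cells. For $x\in Q\setminus U$ choose a cell $[x]$ containing $x$. Then $x\mapsto[x]$ is a homomorphism from $G_{r'}(Q\setminus U)$ to $\Gamma$.

\begin{lemma}\label{lem:sparse}
A.a.s.\ every non-empty union $A$ of sparse cells with diameter at most $\log n$ satisfies the following.
\begin{enumerate}
\item[i.] $|A|<\alpha r'^2$.
\item[ii.] If $A$ is within distance $\log n$ of $\partial Q$, then $|A|<\alpha r'^2/2$.
\item[iii.] $A$ is not within distance $\log n$ of a corner of $Q$.
\end{enumerate}
\end{lemma}
\begin{Proof}
A minimal counterexample has $O(1)$ cells. In the three cases there are $n^{1+o(1)}$, $n^{1/2+o(1)}$ and $n^{o(1)}$ candidates. By (\ref{eq:sparse}), each candidate consists of sparse cells with probability at most $n^{-(1-\eta)^3c\alpha}$, $n^{-(1-\eta)^3c\alpha/2}$ and $n^{-\Omega(1)}$, respectively. A union bound completes the proof.
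\end{Proof}

We assume from now on the conclusions of Lemma~\ref{lem:sparse}, and of Lemma~\ref{lem:flow} with $\epsilon=1/2$. The next lemma will be used twice.

\begin{lemma}\label{lem:cluster}
Let $K,\lambda\ge1$, $\rho>0$ and $C=(2\lambda+1)^K$. Let $Z$ be a finite subset of a metric space, with at most $K$ points in any closed ball of radius $C\rho$. Then $Z$ is covered by closed balls with centres $z_i\in Z$ and radii $\rho_i\in[\rho,C\rho]$ such that $\dist(z_i,z_j)>\lambda(\rho_i+\rho_j)$ for $i\ne j$.
\end{lemma}
\begin{Proof}
Start with each point in its own group, covered by a ball of radius $\rho$. If two balls with $\rho_i\ge\rho_j$ violate the inequality, merge their groups and cover them by the ball with centre $z_i$ and radius $(2\lambda+1)\rho_i$. A group of $k$ points has radius at most $(2\lambda+1)^{k-1}\rho$. The first group with more than $K$ points would have radius at most $C\rho$, so no such group is formed.
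\end{Proof}

Apply this to the centres of the sparse cells, in the $\ell_\infty$ metric, with $\rho=r$ and $\lambda=3$. The hypothesis holds by Lemma~\ref{lem:sparse}(i), since $r=o(\log n)$. Doubling the radii, we obtain open squares, which we call \emph{clusters}. They have side at most $C_0r$ for a constant $C_0$, they are more than $2r$ apart, and every sparse cell lies inside one of them. Let $\Omega$ be $Q$ with the clusters removed.

By Lemma~\ref{lem:sparse}(iii), a cluster $B$ is within distance $r$ of at most one side of $Q$, so $\partial B\cap Q$ is connected. Given two points of $\Omega$ at distance $O(r)$, take the segment between them and replace its part in each cluster $B$ by an arc of $\partial B\cap Q$. We call the result a \emph{detoured segment}. It lies in $\Omega$ and has length $O(r)$.

\begin{lemma}\label{lem:connected}
Every cell is close to a dense cell. Any two dense cells at distance $O(r)$ are joined by a walk of length $O(1)$ in $\Gamma$.
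\end{lemma}
\begin{Proof}
Let $x$ lie in a sparse cell. By Lemma~\ref{lem:sparse}(iii), the ball of radius $r'$ about $x$ either lies in $Q$, or crosses one side and has at least half its area in $Q$. By parts (i) and (ii) it contains a point of $Q\setminus U$. This proves the first statement.

Now let $x$ be the centre of a dense cell, and suppose that $x$ lies in a cluster $B$. Let $A$ be the component of $x$ in $G_{r'}(Q\setminus U)$, and suppose that $A\subseteq B$. Every point of $Q\setminus A$ at distance less than $r'$ from $A$ belongs to $U$. Consider the open half-ball of radius $r'$ to the right of a rightmost point of $\bar A$, and the one to the left of a leftmost point. They are disjoint from $A$ and from each other. If $B$ is farther than $r$ from $\partial Q$, both lie in $U$, contradicting Lemma~\ref{lem:sparse}(i). If $B$ is within $r$ of a side, by symmetry the left one, then the first half-ball lies in $U$, contradicting Lemma~\ref{lem:sparse}(ii).

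So some walk from $x$ leaves $B$, and its first point outside $B$ is in $\Omega$. Up to that point its image in $\Gamma$ uses only $O(1)$ different cells, and can be shortened to bounded length. Thus every dense cell is joined by a bounded walk to a cell $[y]$ with $y\in\Omega$ at distance $O(r)$. A detoured segment joins two such points $y$.
\end{Proof}

Next, tessellate $Q$ by square \emph{tiles} of side between $r$ and $2r$. Two tiles \emph{touch} if they are equal or have a common corner. For each tile $T$ choose an \emph{anchor} $a_T\in\Omega$ within distance $O(r)$ of $\Phi(T)$ and at distance at least $3C_0r$ from $\partial Q$. (Take a nearby point at distance at least $4C_0r$ from $\partial Q$, and move it to the boundary of its cluster if it lies in one.)

For touching tiles $T,T'$, fix a detoured segment from $a_T$ to $a_{T'}$ and cut it into $m$ arcs of diameter at most $r'$, where $m$ is a large constant. This gives a walk $W(T,T')$ of length $m$ in $\Gamma$ from $[a_T]$ to $[a_{T'}]$. We take $W(T',T)$ to be its reverse, and $W(T,T)$ to be constant. For pairwise touching tiles $T_1,\dots,T_4$, let $W(T_1,\dots,T_4)$ be the closed walk formed by $W(T_1,T_2),\dots,W(T_4,T_1)$.

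A cluster $B$ is \emph{heavy} if $|U\cap B|\ge\tau_gr'^2$. A corner $z$ of a tile is \emph{bad} if some heavy cluster is within distance $C_1r$ of $\Phi(z)$, where the constant $C_1$ is large enough for the next proof.

\begin{lemma}\label{lem:contract}
Let $T_1,\dots,T_4$ touch pairwise. Suppose that at most two of them are distinct, or that they have a common corner $z$ which is not bad. Then $W(T_1,\dots,T_4)$ is $g$-contractible in a subgraph of $\Gamma$ whose cells are within distance $O(r)$ of $a_{T_1}$.
\end{lemma}
\begin{Proof}
In the first case the closed walk only runs back and forth along one walk. In the second case, let $\sigma$ be the closed curve formed by the four detoured segments. Let $N$ be the smallest rectangle containing $\sigma$, together with all the closed clusters that meet this rectangle. By the choice of the anchors, $N\subseteq Q$. Moreover $N$ lies within distance $O(r)$ of $\Phi(z)$, so for large $C_1$ none of its clusters is heavy.

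The closed clusters are convex and disjoint, so $N$ is simply connected. Hence $\sigma$ is homotopic in $N\cap\Omega$ to a product of conjugates of loops $(\partial B)^{\pm1}$, where $B$ runs over clusters in $N$. For each of these clusters $|U\cap B|<\tau_gr'^2$, so $\partial B$ is $g$-contractible in $G_{r'}(\R^2\setminus(U\cap B))$. The coordinatewise projection onto $\bar B$ does not increase distances, and sends points outside $B$ to $\partial B$. It is therefore a homomorphism from that graph to $G_{r'}(\bar B\setminus U)$ which fixes $\partial B$. It follows that $\sigma$ is $g$-contractible in $G_{r'}(N\setminus U)$. Now apply $x\mapsto[x]$.
\end{Proof}

When $\omega<1/2$ there may be polynomially many bad corners. We shall lay the rectangle $R_w$ over $Q$ in such a way that it only needs to be pushed slightly to avoid them all. A map \emph{preserves area} if every Borel set has the same area as its preimage; it need not be injective. If $\psi:R_w\to Q$ is continuous and preserves area, then $(\psi(I_v))$ is a fair cover.

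For an integer $k\ge1$, the \emph{winding map}
\[
(x,y)\mapsto(2kx,\;2x+2y/k)
\]
sends $[0,1]^2$ onto the torus $(\R/2\Z)^2$, bijectively up to null sets. Its sides $y=0$ and $y=1$ go to the same closed line of slope $1/k$, which we call the \emph{seam}. The \emph{folding map} $(x,y)\mapsto(\dist(x,2\Z),\dist(y,2\Z))$ sends the torus back to $[0,1]^2$, and the composition of the two maps preserves area. For real $w^*$ with $w\le w^*\le\sqrt n$, take $k=\lceil w^*/w\rceil$ and rescale the domain to $R_w$ and the range to $R_{w^*}$. The non-zero partial derivatives have absolute values $2kw/w^*$, $2ww^*/n$ and $2w^*/(kw)$, all at most $4$. Thus
\begin{equation}\label{eq:rect}
\text{there is an area-preserving $O(1)$-Lipschitz map } R_w\to R_{w^*}.
\end{equation}

\begin{lemma}\label{lem:avoid}
There is a constant $L\ge1$ such that a.a.s.\ some area-preserving $L$-Lipschitz map $\psi:R_w\to Q$ has the following property. For every $t\in[1,r]$ there is an $L$-Lipschitz map $\psi':\R^2\to Q$, with $\|\psi'-\psi\|\le Lt$ on $R_w$, whose image is at distance at least $t$ from every bad corner.
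\end{lemma}
\begin{Proof}
A heavy cluster contains a set of $O(1)$ sparse cells of diameter $O(r)$ and area at least $\tau_gr'^2$. By (\ref{eq:sparse}), any $K$ given disjoint sets of cells of this area are all sparse with probability at most $n^{-K\theta}$. If $\theta>1$, then a.a.s.\ there is no bad corner. We then take $\psi$ from (\ref{eq:rect}) with $w^*=\sqrt n$, and obtain $\psi'$ by first projecting onto $R_w$.

Otherwise, fix $\nu$ with $2\omega<2\nu<\theta\le1$ and put $w^*=n^\nu$. The probability that some ball of radius $2w^*\log n$ meets $K$ heavy clusters is at most $n^{1+K(2\nu-\theta)+o(1)}$, which tends to zero for a large constant $K$. Since $\Phi$ is bi-Lipschitz, a.a.s.\ every ball of radius $w^*\log n$ contains $O(1)$ bad corners.

Let $\mathbb T=(\R/2\sqrt n\,\Z)^2$. Let $E:R_{w^*}\to\mathbb T$ be the rescaled winding map with $k=\lceil\sqrt n/w^*\rceil$, and let $F:\mathbb T\to Q$ be the rescaled folding map. The seam has slope $o(1)$, and its strands have vertical spacing between $w^*$ and $2w^*$. Let $Z$ be the preimage under $F$ of the set of bad corners. We construct an area-preserving homeomorphism $\Theta$ of $\mathbb T$, with $\Theta$ and $\Theta^{-1}$ both $O(1)$-Lipschitz, which moves all of $Z$ onto the seam.

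Apply Lemma~\ref{lem:cluster} to $Z$ in the Euclidean metric, with $\lambda=10$ and initial radius $w^*$. Consider one of the resulting discs, with radius $\rho=\Theta(w^*)=o(\sqrt n)$, and take its centre as the origin. It contains $O(1)$ points $z_i$ of $Z$. For a small constant $\delta>0$, there is a Euclidean unit vector $e$, within $45^\circ$ of the horizontal, such that
\[
|\langle z_i-z_j,e\rangle|\ge\delta\|z_i-z_j\|_2\qquad\text{for all }i,j,
\]
because each pair excludes directions of measure $O(\delta)$. Choose a strand of the seam at vertical distance at most $w^*\le\rho$ from the origin, and define $t_i$ so that $z_i+t_ie^\perp$ lies on it. Then $|t_i|\le3\rho$ and $|t_i-t_j|\le2\|z_i-z_j\|_2$. Hence there is a smooth $O(1)$-Lipschitz function $u:\R\to[-3\rho,3\rho]$ with $u(\langle z_i,e\rangle)=t_i$.

Fix a smooth function $\chi$ that equals $1$ on the disc of radius $5$ and vanishes outside the disc of radius $10$. Rotate by a right angle the gradient of
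\[
x\mapsto\chi(x/\rho)\int_0^{\langle x,e\rangle}u(y)\,dy.
\]
The resulting vector field is divergence-free and $O(1)$-Lipschitz, and it equals $u(\langle x,e\rangle)e^\perp$ on the disc of radius $5\rho$. In unit time its flow carries each $z_i$ along a segment to $z_i+t_ie^\perp$. The fields belonging to different discs have disjoint supports, and we let $\Theta$ be the time-one map of their sum.

Let $\psi_0:R_w\to R_{w^*}$ be given by (\ref{eq:rect}), and set $\psi=F\circ\Theta^{-1}\circ E\circ\psi_0$. To define $\psi'$, insert two coordinatewise projections: onto $R_w$ before $\psi_0$, and onto $[0,n/w^*]\times[Ct,w^*-Ct]$ after it, where $C$ is a large constant. The image of this last rectangle under $E$ is at distance at least $Ct/2$ from the seam, and hence from $\Theta(Z)$. For large $C$, its image under $\Theta^{-1}\circ E$ is therefore at distance at least $t$ from $Z$. Since $\|F(x)-z\|=\dist(x,F^{-1}(z))$, the lemma follows.
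\end{Proof}

The last lemma turns a homomorphism to $\Gamma$ into a spanning embedding.

\begin{lemma}\label{lem:embed}
Let $1\le d=o(r)$, and let $H$ be a graph on $n$ vertices. Suppose that we are given points $x_v\in Q$ and tiles $T(v)\ni x_v$ for $v\in V(H)$, and a homomorphism $h:H\to\Gamma$, such that the following hold.
\begin{enumerate}
\item[i.] There is a fair cover $(P_v)$ with $P_v$ contained in the ball of radius $d$ about $x_v$.
\item[ii.] $\|x_u-x_v\|\le d$ for every edge $uv$.
\item[iii.] $h(v)$ is within distance $O(r)$ of $a_{T(v)}$, and $h(v)=[a_{T(v)}]$ whenever $\dist(x_v,\partial T(v))>d$.
\end{enumerate}
Then $\mathcal G$ contains a copy of $H$.
\end{lemma}
\begin{Proof}
Let $V_T=\{v:T(v)=T\}$. By (i), $V_T$ has at least $(r-4d)^2\ge r^2/4$ elements. Order $V_T$ by increasing distance from $x_v$ to $\partial T$. The vertices for which this distance lies in a given interval of length $d$ have their sets $P_v$ in a frame of area $O(dr)$. So there are at most $k$ of them, for some integer $k=O(dr)=o(\log n)$. By (ii), adjacent vertices of $V_T$ are fewer than $k$ places apart in the order. Call the first $k$ vertices the \emph{head} of $V_T$. A vertex $v\in V_T$ outside the head has $h(v)=[a_T]$, and all its neighbours are in $V_T$.

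Let $\pi$ be the bijection given by Lemma~\ref{lem:flow}, and put $X_T=\pi(V_T)$. These sets partition $X$, and $X_T$ lies within distance $O(r)$ of $a_T$. By Lemma~\ref{lem:connected}, each tile $T$ has a \emph{tour}, by which we mean a sequence of $O(1)$ cells such that:
\begin{itemize}
\item the first term is $[a_T]$, and consecutive terms are close;
\item the sequence includes every cell that meets $X_{T'}$ for some $T'$ touching $T$;
\item each sparse term is preceded and followed by the same dense cell.
\end{itemize}
Let $T$ reserve one point of $X$ in the cell $h(v)$ for each vertex $v$ of its head, and $k$ points in the corresponding cell for each dense term of its tour. A dense cell receives $O(k)=o(\log n)$ requests in total, so all the reserved points can be chosen distinct.

We now redistribute the points. Initially $T$ owns $X_T$. For each point reserved by $T$ that lies in $X_{T'}$ with $T'\ne T$, transfer that point to $T$. To compensate, take a sequence $T=T_0,T_1,\dots,T_j=T'$ of $O(1)$ successively touching tiles, and let each $T_i$ with $i<j$ pass to $T_{i+1}$ an unreserved point of $X_{T_i}$ that it still owns. This does not change the number of points owned by any tile. The supply does not run out: $X_{T_i}$ has at least $r^2/4$ points, only $O(k)$ of them are reserved, and $T_i$ occurs in only $O(k)$ sequences. At the end, $T$ owns the points it has reserved, together with some unreserved points which all lie in cells of its tour.

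Map each head vertex to the point reserved for it. Divide the other points owned by $T$ into groups, one for each term of the tour and contained in that cell, so that the group of each dense term includes its $k$ reserved points. List these points group by group, and map the rest of $V_T$ onto the list in order. This defines a bijection $V(H)\to X$.

Consider an edge $uv$. If $u$ is in a head, then $v$ is in a head or among the first $k$ vertices after one. In both cases $u$ and $v$ are mapped into the cells $h(u)$ and $h(v)$, which are close. If neither end is in a head, their images are fewer than $k$ places apart in one list, so no dense term lies strictly between their groups. The groups are then equal, consecutive, or separated by a single sparse term, and again the two cells are close.
\end{Proof}

\noindent\textbf{Proof of the upper bound of Theorem~\ref{thm:lattice}, and of Theorem~\ref{thm:universal}.\hspace{0.4cm}}
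We leave the forests to the end. For $g\in\{4,6\}$, let $H=\Lambda_g(w,n)$ and $b=2$. For $g=3$, let $H$ join all pairs of points of $S_w$ at distance at most $b$. This graph contains every $n$-vertex graph with $\beta_w\le b$, including $\Lambda_3(w,n)$. So it is enough to embed $H$.

Put $q=\sqrt{br}$, so that $b=o(q)$ and $q=o(r)$. Take $\psi$ and $\psi'$ from Lemma~\ref{lem:avoid} with $t=5Lq$. Label each point $y\in q\Z^2$ by a tile containing $\psi'(y)$. Let $D$ be a square of the grid $q\Z^2$, with labels $T_1,\dots,T_4$ in cyclic order. The set $\psi'(D)$ has diameter at most $2Lq=o(r)$, so these tiles touch pairwise. If at least three of them are distinct, then $\psi'(D)$ meets both the horizontal and the vertical line through their common corner. That corner is then within distance $4Lq<t$ of $\psi'(D)$, and so it is not bad. Hence Lemma~\ref{lem:contract} always applies to $W(T_1,\dots,T_4)$.

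Let $\mathcal K$ be the clique complex of $\Gamma$, viewed as the set of probability vectors on $V(\Gamma)$ whose support is a clique. We define a map $f$ into $\mathcal K$. On an edge of the grid $q\Z^2$ with labels $T,T'$, it traces $W(T,T')$ at constant speed. On a square whose four labels are equal, it is constant.

For any other square $D$, Lemma~\ref{lem:contract} shows that the loop $f|_{\partial D}$ is homotopic, in a subcomplex on $O(1)$ nearby cells, to a product of conjugates of closed walks of length $g$. (Shorter walks are padded with pauses.) For $g=3$ we take the empty product, since triangles are filled in $\mathcal K$. Choose disjoint closed discs in the interior of $D$, one for each factor. Then $f$ extends continuously to $D$ minus the interiors of the discs, in such a way that the boundary of each disc traces the corresponding closed walk $u_1\dots u_g$. Extend $f$ to each disc minus its centre by making it constant on radii. We call the centres \emph{punctures}.

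Divide the plane round a point into $g$ \emph{sectors}: by the horizontal and vertical lines if $g=4$, and by the horizontal line and the two diagonals if $g=6$. We parametrise the boundary of each disc so that $u_i$ has weight at least $1/2$ in $f$ throughout the $i$-th sector of the disc. The sectors have the following property.
\begin{itemize}
\item[$(*)$] Let $z'$ be the centre of a face of the infinite lattice $\Lambda_g$. Then every lattice point is interior to a sector at $z'$, and adjacent vertices lie in equal or consecutive sectors.
\end{itemize}
This is clear for $g=4$. For $g=6$, the point $z'$ is the midpoint of a deleted edge, and that is the only edge of the square grid which joins non-consecutive sectors.

Up to isomorphism, only $O(1)$ pairs of a subcomplex and a boundary walk occur. We fix one extension on the unit square for each pair, and use it scaled by $q$. Then all the discs have Euclidean radius at least $\delta q$, for a constant $\delta>0$. Moreover, if two points are at distance $o(q)$ from each other and at Euclidean distance at least $\delta q/3$ from all punctures, the values of $f$ at them differ by $o(1)$, uniformly.

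Let $\Delta\ge2$ be a constant that bounds the size of the cliques of $\Gamma$. We define $h(v)$ for $v\in S_w$ in two cases.

\noindent{\bf Case 1: } $v$ is within Euclidean distance $\delta q/2$ of a puncture $z$.\\
Fix for $z$ a nearest face centre $z'$, and put $h(v)=u_i$ if $v$ is in the $i$-th sector at $z'$. Then $h(v)$ has weight at least $1/2$ in $f(v+z-z')$.

\noindent{\bf Case 2: } $v$ is farther than $\delta q/2$ from every puncture.\\
Let $h(v)$ be a cell of weight at least $1/\Delta$ in $f(v)$.

Let $uv$ be an edge of $H$. If both ends are in Case~1, they belong to the same puncture, and $h(u)$ and $h(v)$ are equal or adjacent by $(*)$. Otherwise $f$ is evaluated at two points which are $o(q)$ apart and at distance at least $\delta q/3$ from all punctures. The two vectors differ by $o(1)$, so $h(u)$ and $h(v)$ both have positive weight in each of them, and they lie in a common clique. Thus $h$ is a homomorphism.

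Put $x_v=\psi(v)$ and $P_v=\psi(I_v)$. If $y$ is a corner of a square of $q\Z^2$ containing $v$, then $\|\psi'(y)-x_v\|\le2Lq+Lt$. Take $d=4Lq+Lt=o(r)$. If $x_v$ is farther than $d$ from $\partial T(v)$, all four labels of that square equal $T(v)$, and so $h(v)=[a_{T(v)}]$. In any case the labels touch $T(v)$, so $h(v)$ is within distance $O(r)$ of $a_{T(v)}$. Conditions (i) and (ii) of Lemma~\ref{lem:embed} hold because $\psi$ is $L$-Lipschitz and preserves area. Hence $\mathcal G$ contains $H$.

It remains to treat a forest $H$ on $S_w$ with edges of length at most $b$, assuming only $c>1/\alpha$. Take $\psi:R_w\to Q$ from (\ref{eq:rect}), and again put $x_v=\psi(v)$ and $P_v=\psi(I_v)$. Root every component. For a vertex $v$ at depth $jm+i$ with $0\le i<m$, let $u$ and $u'$ be its ancestors at depths $jm$ and $(j-1)m$, where $u'=u$ if $j=0$. The points $x_u$ and $x_{u'}$ are within distance $O(b)=o(r)$ of $x_v$, so $T(u')$ and $T(u)$ touch. Let $h(v)$ be the cell reached after $i$ steps of $W(T(u'),T(u))$. Along any path from a root these walks are traced one after another, so $h$ is a homomorphism. It satisfies the conditions of Lemma~\ref{lem:embed} with $d=O(b)$. The random events we have used do not depend on $H$, so all these forests are contained in $\mathcal G$ simultaneously.
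\par\hfill$\Box$\par

\medskip
The proof also gives the size of the largest square piece of lattice in the range between Hamiltonicity and the appearance of the full lattice.

\begin{corollary}
In the unit square, let $r=\sqrt{c\log n/n}$ with $1/\alpha<c<1/\tau_g$. Then a.a.s.\ the largest lattice $\Lambda_g(w,w^2)$ contained in $\RG$ has $n^{c\tau_g+o(1)}$ vertices.
\end{corollary}
\begin{Proof}
Let $w=\lfloor n^\omega\rfloor$. If $2\omega<c\tau_g$, then a.a.s.\ $\mathcal G$ contains $\Lambda_g(w,n)$ by Theorem~\ref{thm:lattice}, and hence it contains $\Lambda_g(w,w^2)$. If $c\tau_g<2\omega\le1$, the proof of the lower bound excludes $\Lambda_g(w,w^2)$.
\end{Proof}

\section{Conclusion and outlook}

The thresholds in Theorems~\ref{thm:lattice} and~\ref{thm:universal} are sharp for every $p$, but we have evaluated the constants $\tau_g$ only for $p=1$ and $p=\infty$. For the Euclidean norm, Lemma~\ref{lem:tau} gives $\pi/4\le\tau_3\le1$, $1\le\tau_4\le2$ and $3/2\le\tau_6\le3$. Finding the exact values is now a deterministic problem in plane geometry.

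When $\beta(H)$ has order exactly $\sqrt{\log n}$, we determine the threshold only up to a constant factor. Anastos, Diskin, Ignasiak, Lichev and Sha~\cite{ADILS} ask whether a uniformly random tree appears at the connectivity threshold. By Theorem~\ref{thm:all}, in the plane this holds up to a constant factor if and only if the tree a.a.s.\ has $\beta=O(\sqrt{\log n})$. Finally, the sharp threshold for a spanning cubic lattice in three or more dimensions is left open. We expect higher homotopy groups to play the role that closed walks play here.

\end{document}
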